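\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,tikz}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Rep}{Re}

\title[Quadromer correlations via Cauchy's determinant]
{A short proof of the rotational invariance of quadromer correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ciucu proved that the correlation of two oppositely oriented triangular holes
of side two in a lozenge tiling is asymptotic to $3/(4\pi^2\rho^2)$, where
$\rho$ is the distance between the holes. We give a short, elementary proof,
based on the observation that the path matrix of his regions is a Cauchy
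matrix. The proof also gives an error term $O(\rho^{-3})$ that is uniform in
the direction.
\end{abstract}

\maketitle

\section{Introduction}

Draw the triangular lattice with one family of lines horizontal. Its unit
triangles are called \emph{monomers}, two monomers with a common side form a
\emph{dimer}, and a lattice triangle of side two is a \emph{quadromer}. If the
dimer positions of a region carry weights, the weight of a dimer tiling is the
product of the weights of its dimers. We write $\M$ for the total weight of
the tilings of a region.

Fisher and Stephenson \cite{FS} conjectured that on the square lattice the
correlation of two distant monomers depends, to leading order, only on their
distance. Ciucu \cite{C1} proved a counterpart of this for two quadromers. We
begin by expressing his definitions in coordinates.

Fix a lattice vertex $O$. Let $(x,h)$ be the point $x$ units to the
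\emph{west} of $O$ and $h\sqrt3/2$ units above it, and call $h$ its
\emph{level}. The eastern boundary of the region $P_n$ is the zig-zag line
through
\[
(0,2n),\dots,(-\tfrac12,3),(0,2),(-\tfrac12,1),(0,0),
(\tfrac12,-1),(0,-2),(\tfrac12,-3),\dots,(\tfrac12,-2n-1).
\]
The boundary continues along straight lines to $(n+\frac12,-2n-1)$,
$(2n+\frac12,-1)$, $(n,2n)$, and back to $(0,2n)$; see Figure~\ref{fig}. The
$n$ vertical dimers centered at $(0,1),(0,3),\dots,(0,2n-1)$ have weight
$1/2$, and all other dimers have weight $1$.

Given integers $R_1,R_2\ge1$ and $v_1,v_2\ge0$, let $D$ be the down-pointing
quadromer whose horizontal side has midpoint $(R_1,-2v_1-2)$, and $U$ the
up-pointing one whose horizontal side has midpoint $(R_2,2v_2)$. Their
\emph{boundary-influenced correlation} is
\begin{equation}\label{omegab}
\omega_b(R_1,v_1;R_2,v_2):=
\lim_{n\to\infty}\frac{\M(P_n\setminus(D\cup U))}{\M(P_n)} .
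\end{equation}
For integers $r$ and $u\ge1$, the \emph{correlation at the center} is
\begin{equation}\label{omega}
\omega(r,u):=\lim_{R\to\infty}\omega_b(R+r,u-1;R,0).
\end{equation}
The two midpoints in \eqref{omega} are at distance $\rho:=\sqrt{r^2+3u^2}$.
We prove the following.

\begin{theorem}\label{main}
The limits \eqref{omegab} and \eqref{omega} exist, and for all integers $r$
and $u\ge1$
\begin{equation}\label{asym}
\omega(r,u)=\frac{3}{4\pi^2(r^2+3u^2)}+O(\rho^{-3}),
\end{equation}
where the implied constant is absolute.
\end{theorem}

Since $\rho\ge|r|$, this contains \cite[Theorem 1.1]{C1}, which is
\eqref{asym} with error $o(r^{-2})$ as $r\to\infty$ along a fixed rational
line $u=qr+c$, $q\ge0$.

The proof in \cite{C1} starts from the product formulas of \cite{C2} for
regions with dents. It expresses $\omega_b$ as a quadruple sum, and then
through four integrals of products of ${}_3F_2$ series. These are expanded in
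Jacobi polynomials and estimated by Darboux's formula, Szeg\H{o}'s
inequalities, Laplace's method and the method of stationary phase.

None of these steps is needed here. We encode tilings by the paths that cross
the \emph{horizontal} lattice segments, the one family of the three that is
not used in \cite{C1} (Section~2). Their path matrix turns out to be a Gram
matrix of monomials on $[0,1]$, bordered by two rows and two columns. By
Cauchy's determinant, the whole effect of the limit $n\to\infty$ is to replace
$[0,1]$ by $[0,\frac14]$ (Section~3). The limit $R\to\infty$ then follows from
a three-term recurrence (Section~4), and \eqref{asym} from one integration by
parts (Section~5). The results we quote are the Lindstr\"om--Gessel--Viennot
theorem, Cauchy's determinant, the orthogonality and recurrence of the Legendre
polynomials, and the Weierstrass approximation theorem.

\begin{remark}
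If the regions $P_n$ are replaced by tori, the correlation is a two by two
determinant by Kenyon's work \cite{Ke}. From determinants of this kind Ciucu
\cite{C3} obtained the asymptotics for any number of triangular holes of even
sides. As he points out there, the correlation \eqref{omega} is defined quite
differently, so Theorem~\ref{main} is not a special case of his result. The
difficulty lies in evaluating the two limits \eqref{omegab} and \eqref{omega}.
For two symmetrically placed quadromers in a hexagon, Gilmore \cite{G} also
works directly with path matrices, by means of $LU$ decompositions. Other
borrowed ideas are credited where they occur.
\end{remark}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=-0.4cm,y=0.3464cm]
\def\outline{(0,6)--(-.5,5)--(0,4)--(-.5,3)--(0,2)--(-.5,1)--(0,0)--(.5,-1)
--(0,-2)--(.5,-3)--(0,-4)--(.5,-5)--(0,-6)--(.5,-7)--(3.5,-7)--(6.5,-1)
--(3,6)--cycle}
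\foreach \h in {1,3,5}
  \fill[gray!35] (0,\h-1)--(.5,\h)--(0,\h+1)--(-.5,\h)--cycle;
\begin{scope}
\clip \outline;
\foreach \h in {-7,...,6} \draw[gray,very thin] (-1,\h)--(7,\h);
\foreach \k in {-4,...,11}
  \draw[gray,very thin] (\k-4,-8)--(\k+4,8) (\k+4,-8)--(\k-4,8);
\end{scope}
\draw[thick] \outline;
\fill (1,0)--(3,0)--(2,2)--cycle;
\fill (2,-4)--(4,-4)--(3,-6)--cycle;
\draw[dashed] (.5,8)--(1.5,6) (.5,10)--(2.5,6)
  (1,-7)--(.5,-8) (2,-7)--(.5,-10) (3,-7)--(.5,-12);
\foreach \k in {3,4,5}
  {\fill (.5,2*\k) circle (1.5pt); \node at (-1,2*\k) {$a_{\k}$};}
\foreach \k in {4,5,6}
  {\fill (.5,-2*\k) circle (1.5pt); \node at (-1,-2*\k) {$b_{\k}$};}
\end{tikzpicture}
\caption{The region $P_3$, its dimers of weight $1/2$ (gray), the quadromers
$U$ and $D$ (black), and the forced paths of Section~2 (dashed).}
\label{fig}
\end{figure}

\section{A ratio of determinants for quadromer correlations}

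Identify each horizontal unit segment of the lattice with its midpoint
$(x,h)$. Thus $x\in\mathbb Z+\frac12$ for even $h$, and $x\in\mathbb Z$ for
odd $h$. Let $\Gamma$ be the directed graph whose vertices are the segments
with $x>0$, together with those with $x=0$ and $h>0$, and whose edges are the
steps $(x,h)\to(x\pm\frac12,h-1)$ between such segments. Steps that start at
$x=0$ have weight $2$, and all others have weight $1$. Let $G(s,e)$ be the
total weight of the paths in $\Gamma$ from $s$ to $e$. For lists of vertices
$S$ and $E$, let $G(S;E)$ be the matrix $(G(s,e))_{s\in S,\,e\in E}$.

For $k\ge0$ put $a_k:=(\frac12,2k)$ and $b_k:=(\frac12,-2k)$, and consider the
lists
\[
\mathbf a:=(a_n,\dots,a_{2n-1}),\qquad \mathbf b:=(b_{n+1},\dots,b_{2n}).
\]
Let $s_1,s_2$ be the two segments on the horizontal side of $U$, and $e_1,e_2$
those on the horizontal side of $D$, each pair listed from east to west.

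\begin{lemma}\label{ratio}
For all sufficiently large $n$,
\begin{equation}\label{eqratio}
\frac{\M(P_n\setminus(D\cup U))}{\M(P_n)}
=\frac{\det G(\mathbf a,s_1,s_2;\,\mathbf b,e_1,e_2)}
{\det G(\mathbf a;\mathbf b)} .
\end{equation}
\end{lemma}

The proof uses the following classical result, which we state for $\Gamma$.

\begin{theorem}[Lindstr\"om--Gessel--Viennot \cite{L,GV}]\label{lgv}
If $S$ and $E$ have the same length, $\det G(S;E)$ is the sum, over all
families of vertex-disjoint paths joining $S$ to $E$, of the weight of the
family times the sign of the permutation by which it matches $S$ with $E$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{ratio}]
Regard each dimer that has horizontal sides as a step from its top side to its
bottom side. A tiling of $P_n\setminus(D\cup U)$ then becomes a family of
$n+2$ disjoint paths in $\Gamma$. They start at $s_1,s_2$ and the top segments
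$(i+\frac12,2n)$, $0\le i<n$, and they end at $e_1,e_2$ and the bottom
segments $(j,-2n-1)$, $1\le j\le n$.

Conversely, every such family stays in the region. The eastern boundary is
built into $\Gamma$, and a path with both ends in $P_n$ cannot cross the two
western sides. A path that entered $U$ would have to pass through $s_1$ or
$s_2$, which disjointness forbids, and similarly for $D$. The monomers not
covered by steps pair up into vertical dimers, one across each unvisited
interior segment. So the correspondence is a bijection. The vertical dimer
centered at $(0,h)$ is used exactly when no path visits $(0,h)$. Hence the
weight of a tiling is $2^{-n}$ times the weight of its family.

Now replace the top segments by $\mathbf a$. A path from $a_{n+i}$ reaches
level $2n$ at some $x\le i+\frac12$, with equality only if all its steps go
west. In a disjoint family, induction on $i$ shows that equality holds for
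every $i$. In the same way, the path ending at $b_{n+j}$ must come in a
straight line from $(j,-2n-1)$. These forced pieces are disjoint and have
weight $1$. Using $\mathbf a$ and $\mathbf b$ as endpoints therefore does not
change the total weight of the families.

Finally, all signs in Theorem~\ref{lgv} are positive, for the same reason as
in \cite[\S2]{C1}. List the $n+2$ paths from east to west as they cross level
$-1$. Disjoint paths never exchange places, and $s_1,s_2$ are adjacent. So
this list arises from the order $(\mathbf a,s_1,s_2)$ by moving the last two
entries as a block, which is an even permutation. It arises from the order
$(\mathbf b,e_1,e_2)$ in the same manner. Thus
\[
\M(P_n\setminus(D\cup U))
=2^{-n}\det G(\mathbf a,s_1,s_2;\,\mathbf b,e_1,e_2).
\]
Without the holes, the same argument gives
$\M(P_n)=2^{-n}\det G(\mathbf a;\mathbf b)$. This is nonzero by \eqref{gram},
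\eqref{mono} and \eqref{cauchy} below.
\end{proof}

\section{Legendre polynomials and an integral representation}

Write $\langle f,g\rangle:=\int_0^1f(t)g(t)\,dt$, and let
$p_m(t):=\frac1{m!}\frac{d^m}{dt^m}(t^2-t)^m$ be the Legendre polynomial of
degree $m$ for the interval $[0,1]$. These polynomials satisfy (see
\cite[Chapter IV]{Sz})
\begin{gather}
(2m+1)\langle p_m,p_{m'}\rangle=\delta_{mm'},\label{orth}\\
(2m+1)(2t-1)p_m=(m+1)p_{m+1}+m\,p_{m-1}.\label{rec}
\end{gather}
The vertices of $\Gamma$ on level $0$ are $c_m:=(m+\frac12,0)$, $m\ge0$. To a
vertex $s$ of level $\ge0$ and a vertex $e$ of level $\le0$ we attach the
polynomials
\begin{equation}\label{fg}
f_s:=\sum_{m\ge0}(2m+1)\,G(s,c_m)\,p_m,\qquad
g_e:=\sum_{m\ge0}G(c_m,e)\,p_m .
\end{equation}
Both sums are finite, and neither depends on $n$. A path from $s$ to $e$
contains exactly one $c_m$, so \eqref{orth} gives
\begin{equation}\label{gram}
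G(s,e)=\langle f_s,g_e\rangle .
\end{equation}

\begin{proposition}\label{boundary}
The limit \eqref{omegab} exists, and
\begin{equation}\label{eqboundary}
\omega_b(R_1,v_1;R_2,v_2)=
\det\left(\int_0^{1/4}f_{s_i}(t)\,g_{e_j}(t)\,dt\right)_{1\le i,j\le2}.
\end{equation}
\end{proposition}

We will use Cauchy's determinant (see e.g.\ \cite[\S2.1]{Kr}),
\begin{equation}\label{cauchy}
\det\left(\frac1{x_i+y_j}\right)_{1\le i,j\le N}
=\frac{\prod_{i<j}(x_i-x_j)(y_i-y_j)}{\prod_{i,j}(x_i+y_j)} .
\end{equation}

\begin{proof}[Proof of Proposition \ref{boundary}]
We first show that $f_{a_k}$ and $g_{b_k}$ are multiples of $t^k$. Among the
unrestricted walks that start at $\frac12$ and take $2k$ steps $\pm\frac12$,
there are $\binom{2k}{k-m}$ ending at $m+\frac12$ and $\binom{2k}{k-m-1}$
ending at $-m-\frac12$. The map $x\mapsto|x|$ folds these walks onto the paths
from $a_k$ to $c_m$. A path with $j$ visits to $x=0$ has $2^j$ preimages, and
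$2^j$ is its weight. Hence $G(a_k,c_m)$ is the sum of the two binomial
coefficients. Below level $0$ the line $x=0$ is forbidden, so by the
reflection principle $G(c_m,b_k)$ is their difference. That is,
\[
G(a_k,c_m)=\binom{2k+1}{k-m},\qquad
G(c_m,b_k)=\frac{2m+1}{2k+1}\binom{2k+1}{k-m}.
\]
On the other hand, $t^k=\sum_m(2m+1)\langle t^k,p_m\rangle\,p_m$ by
\eqref{orth}, and $m$ integrations by parts give
\[
\langle t^k,p_m\rangle=\binom km\int_0^1t^k(1-t)^m\,dt
=\frac{k!^2}{(2k+1)!}\binom{2k+1}{k-m}.
\]
Comparing with \eqref{fg}, we find
\begin{equation}\label{mono}
f_{a_k}=\frac{(2k+1)!}{k!^2}\,t^k,\qquad g_{b_k}=\frac{(2k)!}{k!^2}\,t^k .
\end{equation}

Substitute \eqref{gram} and \eqref{mono} into \eqref{eqratio}. The factorials
cancel between the numerator and the denominator, and the matrix left in the
denominator is
\[
C:=\left(\frac1{k+l+1}\right)_{n\le k<2n,\ n<l\le2n},
\]
which is invertible by \eqref{cauchy}. For polynomials $f$ and $g$, let $X_f$
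be the row $(\langle f,t^l\rangle)_{n<l\le 2n}$ and $Y_g$ the column
$(\langle t^k,g\rangle)_{n\le k<2n}$. Define the bilinear form
\[
[f,g]_n:=\langle f,g\rangle-X_fC^{-1}Y_g
=\frac1{\det C}
\det\begin{pmatrix}C&Y_g\\X_f&\langle f,g\rangle\end{pmatrix}.
\]
In the numerator of \eqref{eqratio}, use the first $n$ rows to clear the first
$n$ entries of the last two rows. This gives
\begin{equation}\label{schur}
\frac{\M(P_n\setminus(D\cup U))}{\M(P_n)}
=\det\bigl([f_{s_i},g_{e_j}]_n\bigr)_{1\le i,j\le2}.
\end{equation}

It remains to show that $[f,g]_n\to\int_0^{1/4}fg\,dt$ for fixed $f$ and $g$.
By bilinearity we may take $f=t^\alpha$ and $g=t^\beta$. The bordered matrix
is then again a Cauchy matrix, and with $\sigma:=\alpha+\beta+1$ formula
\eqref{cauchy} yields
\[
[t^\alpha,t^\beta]_n=\frac1\sigma\,
\prod_{k=n}^{2n-1}\frac{k-\alpha}{k+\beta+1}\,
\prod_{l=n+1}^{2n}\frac{l-\beta}{l+\alpha+1}.
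\]
The logarithm of each product is $-\sigma\sum_{k=n}^{2n-1}1/k+O(1/n)$, which
tends to $-\sigma\log2$. Therefore
\[
\lim_{n\to\infty}[t^\alpha,t^\beta]_n=\frac{4^{-\sigma}}{\sigma}
=\int_0^{1/4}t^{\alpha+\beta}\,dt. \qedhere
\]
\end{proof}

\begin{remark}
Evaluating a bordered Gram determinant of monomials by \eqref{cauchy} is the
device of the classical proof of M\"untz's theorem. Integrals of two Jacobi
polynomials over part of their interval of orthogonality are known to describe
other tiling models near a wall; see the discrete Jacobi kernel of Borodin and
Kuan \cite[\S5.3]{BK}.
\end{remark}

\section{The limit of $\omega_b$ far from the boundary}

For integers $r$ and $u\ge1$, define
\begin{equation}\label{F}
F(r,u):=\frac1\pi\int_{2\pi/3}^{\pi}
\Bigl(2\cos\frac\theta2\Bigr)^{2u}\cos r\theta\,d\theta .
\end{equation}

\begin{proposition}\label{center}
The limit \eqref{omega} exists, and
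\begin{equation}\label{eqcenter}
\omega(r,u)=F(r,u)^2-F(r-1,u)\,F(r+1,u).
\end{equation}
\end{proposition}

We deduce this from the next lemma. It is a special case of Nevai's weak limit
theorem for orthogonal polynomials with convergent recurrence coefficients
\cite[\S4.2]{N}, and we include the standard argument.

\begin{lemma}\label{weak}
For each fixed integer $\nu$,
\[
\lim_{m\to\infty}(2m+1)\int_0^{1/4}p_m\,p_{m+\nu}\,dt
=\frac1\pi\int_{2\pi/3}^\pi\cos\nu\theta\,d\theta .
\]
\end{lemma}

\begin{proof}
For a piecewise continuous function $\varphi$ on $[0,1]$, put
\[
A_{m,\nu}(\varphi):=(2m+1)\int_0^1\varphi\,p_m\,p_{m+\nu}\,dt,\qquad
A_\nu(\varphi):=\frac1\pi\int_0^\pi
\varphi\Bigl(\frac{1+\cos\theta}2\Bigr)\cos\nu\theta\,d\theta .
\]
The claim is that $A_{m,\nu}(\chi)\to A_\nu(\chi)$, where $\chi$ is the
indicator function of $[0,\frac14]$.

By \eqref{orth}, $A_{m,\nu}(1)=\delta_{\nu0}=A_\nu(1)$. If
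$A_{m,\nu}(\varphi)\to A_\nu(\varphi)$ for all $\nu$, then \eqref{rec},
applied to $p_{m+\nu}$, shows that
\[
A_{m,\nu}\bigl((2t-1)\varphi\bigr)\to
\tfrac12A_{\nu+1}(\varphi)+\tfrac12A_{\nu-1}(\varphi)
=A_\nu\bigl((2t-1)\varphi\bigr).
\]
So $A_{m,\nu}(\varphi)\to A_\nu(\varphi)$ for every polynomial $\varphi$.

Let $\epsilon>0$. Enclosing $\chi$ between continuous functions and applying
the Weierstrass theorem, we obtain polynomials with $\varphi\le\chi\le\psi$ on
$[0,1]$ and $A_0(\psi-\varphi)<\epsilon$. Then
$|A_\nu(\chi-\varphi)|<\epsilon$. Since $2|p_mp_{m+\nu}|\le p_m^2+p_{m+\nu}^2$,
we also have
\[
|A_{m,\nu}(\chi-\varphi)|\le\frac12A_{m,0}(\psi-\varphi)
+\frac12\cdot\frac{2m+1}{2m+2\nu+1}\,A_{m+\nu,0}(\psi-\varphi),
\]
and the right side tends to $A_0(\psi-\varphi)<\epsilon$. Hence
$\limsup_m|A_{m,\nu}(\chi)-A_\nu(\chi)|\le2\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{center}]
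Fix $i,j\in\{1,2\}$, and put $m:=R+i-2$ and $\nu:=r+j-i$. For the quadromers
in \eqref{omega} we have $s_i=c_m$ and $e_j=(m+\nu+\frac12,-2u)$. When $R$ is
large, no walk of $2u$ steps ending at $e_j$ can meet $x=0$, so \eqref{fg}
reads
\[
f_{s_i}=(2m+1)p_m,\qquad
g_{e_j}=\sum_{k=-u}^u\binom{2u}{u+k}p_{m+\nu+k}.
\]
By the binomial theorem,
$\sum_k\binom{2u}{u+k}\cos(\nu+k)\theta=(2\cos\frac\theta2)^{2u}\cos\nu\theta$.
Lemma~\ref{weak} therefore shows that the $(i,j)$ entry in \eqref{eqboundary}
tends to $F(r+j-i,u)$ as $R\to\infty$.
\end{proof}

\begin{remark}
The numbers $F(r,u)$ are values of the coupling function of \cite{Ke}, and
\eqref{eqcenter} is the determinant that one meets on the torus
\cite[Proposition 3.2]{C3}. The substitution $x=4\cos^2\frac\theta2$ shows
that \eqref{eqcenter} also agrees with \cite[Proposition 7.1]{C1}. (The letter
$u$ stands there for $v_1+v_2+2$, which is our $u+1$.) We use neither fact.
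\end{remark}

\section{The asymptotics of $F(r,u)$ and $\omega(r,u)$}

The following estimate covers all directions at once.

\begin{lemma}\label{parts}
For all integers $r$ and $u\ge1$,
\[
\left|\pi F(r,u)-\Rep\frac{e^{2\pi ir/3}}{\sqrt3\,u-ir}\right|
\le\frac{4}{\sqrt3\,\rho^2}.
\]
\end{lemma}

\begin{proof}
For $2\pi/3\le\theta<\pi$ put
\[
y:=2\cos\frac\theta2,\qquad H:=y^{2u}e^{ir\theta},\qquad
\lambda:=u\tan\frac\theta2-ir .
\]
Then $H'=-\lambda H$ and $\lambda'=2u/y^2$. On this interval
$|\lambda|\ge\rho$ and $|y'|\ge\sqrt3/2$, and $y$ decreases from $1$ to $0$.
In particular $H/\lambda\to0$ as $\theta\to\pi$. Integrating $H=-H'/\lambda$
by parts, we get
\[
\int_{2\pi/3}^\pi H\,d\theta=\frac{e^{2\pi ir/3}}{\sqrt3\,u-ir}
-\int_{2\pi/3}^\pi\frac{\lambda'H}{\lambda^2}\,d\theta .
\]
The real part of the left side is $\pi F(r,u)$. The last integral has modulus
at most
\[
\frac1{\rho^2}\cdot\frac2{\sqrt3}\int_0^12u\,y^{2u-2}\,dy
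=\frac{2}{\sqrt3\,\rho^2}\cdot\frac{2u}{2u-1}
\le\frac4{\sqrt3\,\rho^2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The limits exist by Propositions \ref{boundary} and \ref{center}. Let
$z:=\sqrt3\,u-ir$, so that $|z|=\rho\ge\sqrt3$, and write
$e^{2\pi ir/3}/z=e^{i\gamma}/\rho$ with $\gamma$ real. Replacing $r$ by
$r\pm1$ changes $|z|$ by at most $1$, and $1/z$ by $O(\rho^{-2})$. So
Lemma~\ref{parts} gives, with an absolute implied constant,
\[
F(r+j,u)=\frac{\cos(\gamma+2\pi j/3)}{\pi\rho}+O(\rho^{-2}),
\qquad j=-1,0,1.
\]
Insert this in \eqref{eqcenter}. Since
\[
\cos^2\gamma-\cos\Bigl(\gamma-\frac{2\pi}3\Bigr)
\cos\Bigl(\gamma+\frac{2\pi}3\Bigr)=\sin^2\frac{2\pi}3=\frac34,
\]
the angle $\gamma$ drops out, and
$\omega(r,u)=3/(4\pi^2\rho^2)+O(\rho^{-3})$.
\end{proof}

\end{document}
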